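# A short proof that Reidemeister moves 1 and 3 do not simplify every plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagge and Yazinski found a spherical curve with 16 double points that cannot be made embedded by the flat Reidemeister moves 1 and 3. We give a short, self-contained proof. A cycle of at least seven successively crossing chords in the Gauss diagram survives both moves, provided that no chord shortcuts it. The reason is that any two 2-element subsets of a 3-element set intersect.

## 1. Introduction

A *curve* is a generic immersion of the circle in S², considered up to isotopy. Move 1 creates or removes a small loop. Move 3 passes a strand across a double point. Östlund's conjecture (see [Ö] and [HY]) asserted that these two moves suffice to make every plane curve embedded. Hagge and Yazinski disproved it.

Their curve H [HY, Figure 3] can be drawn as follows. Start with three concentric circles. At eight places around them, alternately on the outer two circles and on the inner two, replace two parallel arcs by a *clasp*: two U-turns ⊃ ⊂, pushed through each other so that they meet twice. The result is a single curve with 16 double points.

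**Theorem 1** (Hagge–Yazinski). *Every curve obtained from H by moves 1 (in either direction) and 3 on S² has at least 16 double points. In particular, these moves cannot make H embedded, in the sphere or in the plane.*

### Previous proofs

The proof in [HY] encloses the clasps in eight boxes and shows that a box decomposition of the same kind exists after every move. It bounds the number of sides of two distinguished faces. It then analyses how a monogon or a triangle can lie relative to the boxes, and redraws the boxes so that the move takes place inside one of them.

Ito and Takimura found an example with 15 double points [IT2], and examples that need arbitrarily many decreasing moves of type 2 [IT3]. Both papers use the same box method, and it is the only method I know to have been carried out in full.

Hagge and Yazinski also suggest a second approach through Gauss diagrams, and leave its proof to the reader [HY, end of §3]. It describes all diagrams reachable from H: the original chords persist, and new chords are confined to eight specified regions. The idea of following the original chords in the Gauss diagram is therefore theirs.

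### What is new

We define a configuration of chords, called a *ring*, that makes sense for any curve, and prove that moves 1 and 3 preserve every ring (Theorem 3). The proof uses only which chords cross which. It needs no analysis of faces, no boxes or regions to maintain, and no distinction between the variants of move 3. Theorem 1 follows because H visibly has rings.

As a by-product we get an additive numerical invariant of moves 1 and 3 that detects H and can be read off from a single diagram.

## 2. The moves on chords

The *Gauss diagram* of a curve is its parametrizing circle, with one chord joining the two preimages of each double point. Two distinct chords *cross* if their endpoints alternate on the circle. We identify chords before and after a move in the natural way. In move 3, each of the three double points is identified by the pair of strands that meet there.

The following lemma is standard (see, for example, [TZ]). We include its proof.

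**Lemma 2.** *Move 1 adds or deletes a chord that crosses no other chord, and changes nothing else. If T is the set of three chords involved in a move 3, then every chord outside T*

- *crosses the same chords before and after the move, and*
- *crosses either none or exactly two of the members of T.*

*Proof.* The chord of a small loop has adjacent endpoints, which gives the first statement.

The three strands of a move 3 correspond to three disjoint arcs of the circle. Each pair of these arcs is joined by one member of T, and no other chord ends on them. The move only interchanges the two endpoints on each arc.

A chord w ∉ T crosses a member of T exactly when it separates the two arcs joined by that member. The move does not affect this. Finally, either all three arcs lie on the same side of w, or w separates one of them from the other two. ∎

## 3. Rings

Let n ≥ 7. For i, j ∈ ℤ/n, write |i − j| for their distance around the n-cycle.

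**Definition.** A *ring* is a family of n distinct chords vᵢ (i ∈ ℤ/n) such that

- **(a)** vᵢ crosses vᵢ₊₁ for every i;
- **(b)** if some chord of the diagram crosses both vᵢ and vⱼ, then |i − j| ≤ 2.

We call |i − j| the *distance* between vᵢ and vⱼ, and we call vᵢ₋₁ and vᵢ₊₁ the *neighbours* of vᵢ.

**Theorem 3.** *After a move 1 or 3, the chords of a ring are all still present and still form a ring.*

*Proof.* The chord added or deleted by move 1 crosses nothing. So it is not in the ring, by (a), and it has no effect on (a) or (b).

Now consider a move 3 with chord set T. If T contains no ring chord, then no crossing with a ring chord changes, and we are done. So assume that v₀ ∈ T.

In the diagram before the move, call a ring chord *marked* if it lies outside T and crosses a member of T. A marked chord crosses two of the three members of T, so any two marked chords cross a common member. By (b),

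> (∗) any two marked chords are at distance at most 2.

Take any maximal run vᵢ₊₁, …, vᵢ₊ₖ of consecutive ring chords lying in T, so that 1 ≤ k ≤ 3. By (a), the chords vᵢ and vᵢ₊ₖ₊₁ are marked. If k were 2 or 3, their distance would be at least 3, since n ≥ 7. Hence k = 1. In other words, both neighbours of every ring chord in T are marked.

In particular, v₋₁ and v₁ are marked. Since n ≥ 7, the only other ring chord within distance 2 of both is v₀. So by (∗), v₋₁ and v₁ are the only marked chords. It follows that v₀ is the only ring chord in T, because no other ring chord has both neighbours marked.

The move therefore changes no crossing between two ring chords, and (a) persists. A chord outside T crosses the same chords as before. A chord in T still crosses no ring chord other than v₋₁, v₀, v₁, because all the others lie outside T and are unmarked. So (b) persists too. ∎

## 4. Proof of Theorem 1

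Number the clasps of H cyclically by i ∈ ℤ/8. Cut the annulus containing H into eight sectors, one for each clasp, with sector i + 1 to the right of sector i. These are the boxes of [HY]; we use them only to read off the Gauss diagram of H.

Sector i contains three strands: a U-turn Lᵢ with both ends on the left, a U-turn Rᵢ with both ends on the right, and a through strand Sᵢ. Its two double points are the intersections of Lᵢ with Rᵢ. On leaving Sᵢ to the right, the curve turns back along Lᵢ₊₁, turns forward again along Rᵢ, and enters Sᵢ₊₁. Thus, for each i, the five strands

  Lᵢ, Rᵢ₋₁, Sᵢ, Lᵢ₊₁, Rᵢ

are traversed consecutively. Let Aᵢ be the corresponding arc of the parametrizing circle.

For each i, let vᵢ be the chord of either double point of clasp i. We check that these chords form a ring.

- **(a)** The chord vᵢ joins Lᵢ to Rᵢ. Exactly one endpoint of vᵢ₊₁, the one on Lᵢ₊₁, lies on Aᵢ between the endpoints of vᵢ. So vᵢ crosses vᵢ₊₁.
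- **(b)** Any chord from sector i has both endpoints on Aᵢ, and Aᵢ visits only sectors i − 1, i and i + 1. So this chord crosses no ring chord other than vᵢ₋₁, vᵢ, vᵢ₊₁.

Each of the 16 chords of H therefore belongs to a ring. By Theorem 3, all 16 survive every sequence of moves 1 and 3 on S². The statement for the plane follows, since a move in the plane is also a move in its one-point compactification. ∎

## 5. Two further consequences

**The example with 15 double points.** The check of (a) and (b) in Section 4 works unchanged for any number n ≥ 7 of sectors whose strands are connected in the same way. It also allows arbitrary extra double points inside the sectors. All it needs is that Lᵢ meets Rᵢ for each i, so that vᵢ can be chosen.

Ito and Takimura's curve has such a decomposition with n = 7 [IT2, §2]. So Theorem 3 also reproves their theorem that this curve cannot be made embedded by moves 1 and 3.

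**A numerical invariant.** Ito and Takimura remarked in 2013 that no numerical invariant was known to detect nontriviality under moves 1 and 3 [IT1, §1]. The two invariants they later used, the minimal crossing number [IT2] and the RII number [IT3], are defined as minima over sequences of moves. Rings give an invariant that is computed from one diagram.

Let ρ(C) be the number of chords of a curve C that belong to at least one ring, of any length n ≥ 7.

**Corollary 4.** *The number ρ is invariant under moves 1 and 3, is at most the number of double points, and is additive under connected sum. Moreover, ρ(H) = 16.*

*Proof.* Theorem 3, applied to a move and to its inverse, shows that the rings before and after the move are the same. This gives invariance. The upper bound is immediate, and ρ(H) = 16 was shown in Section 4.

In a connected sum, crossings between chords of the same summand are unchanged, and chords of different summands do not cross. By (a), each ring lies in one summand, and the other summand has no effect on (b). So the rings of the sum are exactly the rings of the two summands. ∎

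For example, no connected sum of H with another curve can be made embedded by moves 1 and 3. A connected sum of k copies of H cannot be reduced below its 16k double points by these moves.
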